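\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand\rho\varrho
\newcommand\Tr{{\rm Tr}}
\newcommand\Hh{{\cal H}}
\newcommand\id{{\mathbb I}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}

\newtheorem{thm}{Theorem}

\begin{document}

\title{A Counting Proof of the\\ Stronger Subadditivity of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lieb and Seiringer strengthened the strong subadditivity of entropy to
  $S[\rho_{123}]-S[\rho_{12}]\leq \int d\mu(\alpha)\, n^\alpha
  \big(S[\rho_{23}^\alpha]-S[\rho_2^\alpha]\big)$, where $\alpha$ is the
  outcome of a measurement on the first two systems. We derive this
  inequality from a four-term operator identity, the Schwarz inequality
  and the weak law of large numbers. The argument applies as it stands to
  separable Hilbert spaces and arbitrary measure spaces, with no
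  reduction to matrices or to finite sums. It uses no operator convexity
  or monotonicity and no integral representation.
\end{abstract}

\section{Introduction}

Strong subadditivity (SSA), proved by Lieb and Ruskai \cite{LR}, says that
a conditional entropy can only decrease when one conditions on a larger
system. For a density matrix $\rho_{123}$ on
$\Hh_{123}=\Hh_1\otimes\Hh_2\otimes\Hh_3$ it reads
\begin{equation}\label{ssa}
S[\rho_{123}]-S[\rho_{12}]\leq S[\rho_{23}]-S[\rho_2] \, .
\end{equation}
We write $S[\rho]=\Tr\,\eta(\rho)$, with $\eta(x)=-x\ln x$. Subscripts
name the factors that remain after a partial trace, and tensor products
with the identity are left out of the notation.

Lieb and Seiringer \cite{LS} showed that the right side of (\ref{ssa}) can
be replaced by its average over the outcomes of any measurement on
$\Hh_{12}$. They first treat matrices and finite sums, either by an
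extension of Lieb's concavity theorem \cite{L} or by the monotonicity of
relative entropy (see also \cite{Rcomment}). Two approximation arguments
then lead to integrals and to infinite dimensions.

There are now several short routes to the matrix case. They rest on the
operator convexity or monotonicity of the logarithm \cite{NP,LKH,CL}, or on
an integral formula for the relative entropy \cite{Rshort,F}. Infinite
dimensions can be reached without approximation by means of interpolation
theory, variational formulas or modular theory for operator algebras
\cite{U,Ko,LSW}. The proof given here needs neither these tools nor the
approximation arguments. All of it is in Section~\ref{proofs}.

The closest earlier work is that of Bjelakovi\'c and Siegmund-Schultze
\cite{BS}. They prove both halves of the quantum Stein lemma, in finite
dimensions, from the Schwarz inequality and the law of large numbers, and
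deduce the monotonicity of relative entropy. Other proofs of SSA that pass
to many copies of the system are in \cite{G,BR,CSW}. We borrow this idea,
together with the use of spectral cutoffs, and simplify the argument in
three ways. Stein's lemma and the passage through relative entropy are
replaced by the single identity (\ref{four}). Each outcome is treated by
itself, so the measure space enters only in the last step. Finally, we cut
off a \emph{ratio} of eigenvalues, so the two entropies on the right side
never have to be finite separately.

Here is the theorem, in the generality of \cite[Thm.~1]{LS}.

\begin{thm}[Stronger Subadditivity]\label{Tmain}
  Suppose that $\Hh_1,\Hh_2,\Hh_3$ are separable and that the density
  matrix $\rho_{123}$ has $S[\rho_{123}]<\infty$. Let $\alpha\mapsto
  K^\alpha$ be a weakly measurable family of bounded operators on
  $\Hh_{12}$, indexed by a measure space $(\Omega,\mu)$, such that
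\begin{equation}\label{unity}
\int_\Omega d\mu(\alpha)\, K^{\alpha*}K^\alpha=\id
\end{equation}
  in the weak sense. Put $n^\alpha=\Tr\, K^\alpha\rho_{123}K^{\alpha*}$.
  Where $n^\alpha>0$, put
  $\rho_{23}^\alpha=\Tr_1\,K^\alpha\rho_{123}K^{\alpha*}/n^\alpha$ and
  $\rho_2^\alpha=\Tr_3\,\rho_{23}^\alpha$. Then
\begin{equation}\label{main}
S[\rho_{123}]-S[\rho_{12}]\leq \int_\Omega d\mu(\alpha)\, n^\alpha
\big(S[\rho_{23}^\alpha]-S[\rho_2^\alpha]\big) \, .
\end{equation}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item If $S[\rho_{12}]=\infty$, the left side is $-\infty$. We therefore
  assume $S[\rho_{12}]<\infty$ from now on.

\item It may still happen that $S[\rho_{23}^\alpha]=S[\rho_2^\alpha]=\infty$.
  Their difference is then read, as in \cite[App.~B]{LS} and \cite{Ku}, as
  $S[\rho_3^\alpha]-H(\rho_{23}^\alpha,\rho_2^\alpha\otimes\rho_3^\alpha)$,
  where $H$ is the relative entropy. Our proof includes this case. The
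  routine check that the integrand is defined and measurable is in
  Appendix~\ref{app}.

\item A one-point space $\Omega$ and $K=\id$ give (\ref{ssa}).
\end{enumerate}

\subsection{The case of a single operator}

Fix one bounded operator $K$ on $\Hh_{12}$ with $\Tr\,K\rho_{123}K^*=1$, and
let
\begin{equation}\label{sigma}
\sigma_{23}=\Tr_1\,K\rho_{123}K^* \, , \qquad
\sigma_2=\Tr_3\,\sigma_{23}=\Tr_1\,K\rho_{12}K^* \, .
\end{equation}
The last equality holds because $K$ does not act on $\Hh_3$.
Theorem~\ref{Tmain} will be obtained by integrating the following
inequality.

\begin{thm}[One Outcome]\label{Tone}
  If $S[\rho_{123}]$ and $S[\rho_{12}]$ are finite, then
\begin{equation}\label{one}
\Tr_{123}\,K\eta(\rho_{123})K^*-\Tr_{12}\,K\eta(\rho_{12})K^*
\leq S[\sigma_{23}]-S[\sigma_2] \, ,
\end{equation}
  whenever the right side is defined, literally or as in Remark~2 above.
\end{thm}

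We express the terms in (\ref{one}) as expectations of three ordinary
random variables. Let $\psi_k$ be an orthonormal eigenbasis of $\rho_{123}$,
with eigenvalues $\lambda_k$. Let $U$ take the value $-\ln\lambda_k$ with
probability $\lambda_k\|K\psi_k\|^2$. Define $V$ in the same way from
$\rho_{12}$. Then $U,V\geq0$, and
\begin{equation}\label{EUV}
\EE\,U=\Tr_{123}\,K\eta(\rho_{123})K^* \, , \qquad
\EE\,V=\Tr_{12}\,K\eta(\rho_{12})K^* \, .
\end{equation}

Next, take two orthonormal bases of $\Hh_{23}$: eigenvectors $e_i$ of
$\sigma_{23}$ with eigenvalues $r_i$, and eigenvectors $f_j$ of
$\sigma_2\otimes\id_3$ with eigenvalues $s_j$. Let
\begin{equation}\label{defY}
Y=\ln (s_j/r_i) \quad \mbox{with probability} \quad
p_{ij}=r_i\,|\langle e_i|f_j\rangle|^2 \, .
\end{equation}
Since $\sum_j p_{ij}=r_i$ and $\sum_i p_{ij}=\langle
f_j|\sigma_{23}|f_j\rangle$, the numbers $r_i$ and $s_j$ lie in $(0,1]$
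with probability one, and $-\ln r_i$ and $-\ln s_j$ have expectations
$S[\sigma_{23}]$ and $S[\sigma_2]$. Hence
\begin{equation}\label{EY}
\EE\,Y=S[\sigma_{23}]-S[\sigma_2] \, .
\end{equation}
This remains true under the convention of Remark~2; see
Appendix~\ref{app}. Thus (\ref{one}) says that $\EE\,U\leq\EE\,V+\EE\,Y$.
It will follow from a bound on the tails of the three variables.

\begin{thm}[A Tail Bound]\label{Ttail}
  For all real numbers $a,b,c$,
\begin{equation}\label{tail}
1\leq \PP(U<a)+\PP(V>b)^{1/2}+\PP(Y>c)^{1/2}+e^{(b+c-a)/2} \, .
\end{equation}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Classically, with $K=\id$, this is a counting argument. There are at
  most $e^b$ pairs $(x_1,x_2)$ with $V\leq b$. Each has at most $e^c$
  continuations $x_3$ with $Y\leq c$. A triple with $U\geq a$ has
  probability at most $e^{-a}$. So the triples that meet all three
  conditions have total probability at most $e^{b+c-a}$. In the proof
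  below, a Hilbert--Schmidt norm takes the place of the number of triples.

\item The distribution $p_{ij}$ is due to Nussbaum and Szko{\l}a \cite{NS}.
  The truncation (\ref{defX}) is modeled on a test constructed by Li
  \cite{Li}, and the quadratic forms in (\ref{X1}) and (\ref{X2}) are those
  of Kosaki's variational formula \cite{Ko}. For positive definite
  matrices, (\ref{one}) can also be read off from the operator inequality
  of Lin, Kim and Hsieh \cite[Thm.~1]{LKH}, by applying $K$ to a
  purification of $\rho_{123}$. No result of these papers is used here.
\end{enumerate}

\section{Proof of Theorems~\ref{Tmain}, \ref{Tone} and~\ref{Ttail}}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
Write $\rho=\rho_{123}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm
for operators on $\Hh_{123}$, so that $\|K\rho^{1/2}\|_2=1$. We introduce
one cutoff for each random variable. Let $R$ be the spectral projection of
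$\rho$ for $[0,e^{-a}]$, and $Q$ that of $\rho_{12}$ for $[e^{-b},\infty)$.
Let $A$ be a finite set of pairs $(i,j)$ with $s_j\leq e^c r_i$, and define
an operator on $\Hh_{23}$ by
\begin{equation}\label{defX}
X=\sum_{(i,j)\in A}|e_i\rangle\langle e_i|f_j\rangle\langle f_j| \, .
\end{equation}
The matrix element $\langle e_i|X|f_j\rangle$ equals $\langle
e_i|f_j\rangle$ on $A$ and vanishes off $A$. Therefore
\begin{equation}\label{X1}
\|\rho^{1/2}K^*(\id-X)\|_2^2=\Tr_{23}\,(\id-X)^*\sigma_{23}(\id-X)
=\sum_{(i,j)\notin A}p_{ij} \, .
\end{equation}
Likewise, by $Q\leq e^b\rho_{12}$ and (\ref{sigma}),
\begin{align}\nonumber
\|XKQ\|_2^2&\leq e^b\,\Tr_{123}\,XK\rho_{12}K^*X^*
=e^b\,\Tr_{23}\,X\sigma_2X^*\\
&=e^b\sum_{(i,j)\in A}s_j\,|\langle e_i|f_j\rangle|^2\leq e^{b+c} \, .
\label{X2}
\end{align}

Now insert the three cutoffs one after another:
\begin{align}\nonumber
K\rho K^*={}&K\rho(\id-R)K^*+K(\id-Q)\rho RK^*\\
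&+(\id-X)KQ\rho RK^*+XKQ\rho RK^* \, . \label{four}
\end{align}
The left side has trace 1. Call the traces of the terms on the right
$T_1,\dots,T_4$. By definition, $T_1=\PP(U<a)$. For the others we use the
Schwarz inequality, together with $\rho R=\rho^{1/2}R\rho^{1/2}$ and, in
$T_3$, cyclicity of the trace:
\begin{align*}
|T_2|&\leq\|K(\id-Q)\rho^{1/2}\|_2\;\|R\rho^{1/2}K^*\|_2
\leq\PP(V>b)^{1/2} \, ,\\
|T_3|&\leq\|\rho^{1/2}K^*(\id-X)\|_2\;\|KQ\rho^{1/2}R\|_2
\leq\Big(\sum_{(i,j)\notin A}p_{ij}\Big)^{1/2} \, ,\\
|T_4|&\leq\|XKQ\|_2\;\|\rho RK^*\|_2\leq e^{(b+c)/2}\,e^{-a/2} \, .
\end{align*}
In the first two lines we dropped the projection $R$ and used
\[
\|K(\id-Q)\rho^{1/2}\|_2^2=\PP(V>b) \, , \qquad
\|KQ\rho^{1/2}\|_2^2=\PP(V\leq b)\leq1 \, ,
\]
which follow by taking the trace over $\Hh_3$ first. In the last line we
used $\rho^2R\leq e^{-a}\rho$. As $A$ exhausts the pairs with $s_j\leq
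e^cr_i$, the bound on $|T_3|$ tends to $\PP(Y>c)^{1/2}$. This gives
(\ref{tail}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tone} using Theorem~\ref{Ttail}]
Since $K$ is bounded, $\EE\,U$ and $\EE\,V$ are finite. We may assume that
$\EE\,Y<+\infty$. Choose real numbers $a<\EE\,U$, $b>\EE\,V$ and
$c>\EE\,Y$.

Apply Theorem~\ref{Ttail} to $\rho_{123}^{\otimes N}$ and $K^{\otimes N}$,
with product eigenbases and thresholds $Na$, $Nb$, $Nc$. Eigenvalues and
probabilities multiply, so each of $U$, $V$, $Y$ is replaced by a sum of
$N$ independent copies of itself. By the weak law of large numbers, the
three probabilities in (\ref{tail}) tend to zero as $N\to\infty$. (If
$\EE\,Y=-\infty$, apply the law to $\max\{Y,-M\}$, whose mean is below $c$
for large $M$.) Hence
\[
1\leq\liminf_{N\to\infty}e^{N(b+c-a)/2} \, ,
\]
that is, $a\leq b+c$. It follows that $\EE\,U\leq\EE\,V+\EE\,Y$, which is
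(\ref{one}) by (\ref{EUV}) and (\ref{EY}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} using Theorem~\ref{Tone}]
For $n^\alpha>0$, the choice $K=K^\alpha/\sqrt{n^\alpha}$ gives
\begin{equation}\label{point}
\Tr_{123}\,K^\alpha\eta(\rho_{123})K^{\alpha*}
-\Tr_{12}\,K^\alpha\eta(\rho_{12})K^{\alpha*}
\leq n^\alpha\big(S[\rho_{23}^\alpha]-S[\rho_2^\alpha]\big) \, .
\end{equation}
For $n^\alpha=0$ both sides vanish, since $K^\alpha$ then annihilates the
ranges of $\rho_{123}$ and $\rho_{12}$. The first trace equals
$\sum_k\eta(\lambda_k)\|K^\alpha\psi_k\|^2$, a series of nonnegative terms.
By (\ref{unity}), its integral over $\Omega$ is
$\sum_k\eta(\lambda_k)=S[\rho_{123}]$. In the same way the second trace
integrates to $S[\rho_{12}]$. Integration of (\ref{point}) thus yields
(\ref{main}).
\end{proof}

\appendix
\section{The Meaning of the Integrand}\label{app}

This appendix concerns only the interpretation of the right side of
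(\ref{main}). Note that the joint law of $(r_i,s_j)$ does not depend on the
bases in (\ref{defY}): the value $(r,s)$ has probability $r\,\Tr\,E_rF_s$,
where $E_r$ and $F_s$ are the eigenprojections of $\sigma_{23}$ and
$\sigma_2\otimes\id_3$.

\medskip\noindent{\it Eq.~(\ref{EY}) for infinite entropies.}
Suppose that $\sigma_3=\Tr_2\,\sigma_{23}$ has finite entropy. Choose each
$f_j$ as a product of eigenvectors of $\sigma_2$ and $\sigma_3$, with
eigenvalues $s_j$ and $t_j$. Then $-\ln t_j$ has expectation $S[\sigma_3]$.
Written in these eigenbases, the definition of the relative entropy is
\[
H(\sigma_{23},\sigma_2\otimes\sigma_3)=\EE\,Z \, , \qquad
Z=\ln\frac{r_i}{s_jt_j} \, .
\]
The negative part of $Z$ is integrable, because $\EE\,e^{-Z}\leq\sum_j
s_jt_j=1$. Since $Y=-\ln t_j-Z$, we get
$\EE\,Y=S[\sigma_3]-H(\sigma_{23},\sigma_2\otimes\sigma_3)$.

\medskip\noindent{\it The integrand is defined almost everywhere.}
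As in \cite{LS}, the Araki--Lieb inequality \cite{AL} gives
$S[\rho_3]\leq S[\rho_{123}]+S[\rho_{12}]<\infty$. By (\ref{unity}), $\int
d\mu(\alpha)\,n^\alpha\rho_3^\alpha=\rho_3$. Integrating Klein's inequality
$S[\rho_3^\alpha]\leq-\Tr\,\rho_3^\alpha\ln\rho_3$ we obtain $\int
d\mu(\alpha)\,n^\alpha S[\rho_3^\alpha]\leq S[\rho_3]$. So
$S[\rho_3^\alpha]$ is finite for almost every $\alpha$ with $n^\alpha>0$.

\medskip\noindent{\it Measurability.}
On separable spaces, weak measurability is preserved by adjoints, products,
partial traces and pointwise weak limits. Consequently
\[
\sum_{i,j}p_{ij}^\alpha\,g(r_i^\alpha)\,h(s_j^\alpha)
=\Tr_{23}\,\rho_{23}^\alpha\,g(\rho_{23}^\alpha)\,h(\rho_2^\alpha)
\]
is measurable in $\alpha$ for polynomials $g$ and $h$. By the monotone class
theorem, so is $\sum_{i,j}p_{ij}^\alpha\,G(r_i^\alpha,s_j^\alpha)$ for every
Borel function $G\geq0$, in particular for the positive and negative parts
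of $\ln(s/r)$. The integrand in (\ref{main}) is therefore measurable. By
(\ref{point}) it is bounded below by an integrable function, so its
integral exists.

\end{document}
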